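\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\diam}{diam}
\title{The exact threshold for Galvin's problem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Assume that neither $\omega_2$ nor $\omega_3$ is inaccessible in $L$. We prove that for every $k\geq 3$ and every set $X$ of at most $\aleph_k$ reals, some finite coloring of $[X]^k$ takes more than $k!(k-1)!$ values on every topological copy of $\QQ$. Thus Galvin's conjecture in dimension $k$ requires $2^{\aleph_0}\geq\aleph_{k+1}$, two cardinals more than the bound of Raghavan and Todorcevic. The new bound is optimal, and it extends to nonseparable spaces. In every Cohen extension of $L$, the $k$-dimensional Ramsey degree of $\QQ$ in a metrizable space equals $k!(k-1)!$ if and only if the space has a separable subspace of size $\aleph_{k+1}$. For metrizable spaces in these models, this answers a question of Raghavan and Todorcevic.
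\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a topological space and let $k,l,t$ be positive integers. We write
\[
X\rightarrow(\QQ)^k_{l,t}
\]
if every coloring $c:[X]^k\to l$ takes at most $t$ values on $[Y]^k$ for some subspace $Y$ homeomorphic to the rationals. The least $t$ which works for all $l$, when there is one, is the \emph{$k$-dimensional Ramsey degree of $\QQ$ in $X$}. For metrizable $X$, a coloring going back to Sierpi\'nski \cite{Si} shows that this degree is at least $k!(k-1)!$. We call $X$ \emph{$k$-Ramsey} if it is exactly $k!(k-1)!$. In that case Sierpi\'nski's coloring is the only obstruction to Ramsey's theorem, and it solves the expansion problem for $k$-ary relations.

Galvin conjectured in 1970 that $\RR$ is $2$-Ramsey. Raghavan and Todorcevic \cite{RT1} proved this from large cardinals, and Inamdar \cite{In} proved it in ZFC. Together with colorings of Baumgartner \cite{Ba} and of Todorcevic and Weiss, their work settles dimension two for metrizable spaces.

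\begin{Theorem}[\cite{RT1}, \cite{In}]\label{thm:two}
A metrizable space is $2$-Ramsey if and only if it is not $\sigma$-discrete. In particular, a set of reals is $2$-Ramsey if and only if it is uncountable.
\end{Theorem}

In higher dimensions the size of the continuum intervenes.

\begin{Theorem}[Raghavan and Todorcevic \cite{RT2}]\label{thm:RT}
If $k\geq2$ and $X$ is a Hausdorff space with $|X|\leq\aleph_{k-2}$, then the $k$-dimensional Ramsey degree of $\QQ$ in $X$ does not exist.
\end{Theorem}

So $\RR$ can be $k$-Ramsey only if $2^{\aleph_0}\geq\aleph_{k-1}$. In the other direction, Shelah \cite{Sh1} used large cardinals to force stronger positive relations in all dimensions, with a very large continuum; see \cite{Sh2} for recent progress on pairs. This leaves the problem of how many reals are really needed, and the more general question, asked in \cite{RT2}, of which spaces are $k$-Ramsey.

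Theorems \ref{thm:two} and \ref{thm:RT} suggest that the threshold is $\aleph_{k-1}$. Our main result shows that, in the absence of inaccessible cardinals in $L$, it is two cardinals higher as soon as $k\geq 3$. It also shows that, in contrast with Theorem \ref{thm:two}, nonseparable spaces do not help.

\begin{Theorem}\label{thm:intro1}
Suppose that neither $\omega_2$ nor $\omega_3$ is inaccessible in $L$, and let $k\geq3$. Then every $k$-Ramsey metrizable space has a separable subspace of cardinality $\aleph_{k+1}$.
\end{Theorem}

This cannot be improved.

\begin{Theorem}\label{thm:intro2}
In any extension of $L$ by Cohen reals, and for every $k\geq3$, a metrizable space is $k$-Ramsey if and only if it has a separable subspace of cardinality $\aleph_{k+1}$.
\end{Theorem}

The hypothesis of Theorem \ref{thm:intro1} is used only through the existence of two gap-one morasses and, for nonseparable spaces, a covering property; see Theorem \ref{thm:main}.

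The core of the proof is the case $k=3$. The colorings in \cite{Ba} and \cite{RT2} use the last point of a tuple as a pointer to an earlier point, and count how often this can be repeated. We also count such steps, but the pointer is the middle point of a triple, and the last point supplies a bound on the search. The morasses ensure that the list being searched stays fixed as the pointer moves. Higher dimensions follow from a stepping-up lemma proved in ZFC. Stepping-up arguments for the related problem about uncountable homogeneous sets appear in \cite{TZ}. The positive half of Theorem \ref{thm:intro2} uses familiar tools, namely higher-dimensional $\Delta$-systems of Cohen names (compare \cite{Sh1}, \cite{LH}, \cite{LZ}) and Blass's theorem \cite{Bl}. It is included to show that the bound is exact.

Our colorings show that the degree exceeds $k!(k-1)!$, not that it is infinite, and we do not know whether the hypothesis on $L$ can be dropped.

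\begin{Question}
Is it consistent, relative to large cardinals, that some set of at most $\aleph_3$ reals is $3$-Ramsey?
\end{Question}

\section{Notation}

A \emph{copy} is a space homeomorphic to $\QQ$. By a theorem of Sierpi\'nski, a metrizable space is a copy exactly when it is nonempty, countable and without isolated points. Hence the image of a copy under a continuous injection into a metrizable space is a copy. We write $f''A$ for the image of $A$ under $f$.

Every metric space $(X,d)$ comes with a well-ordering $<$, and with the lexicographic order $\prec$ induced by some embedding of $X$ in a cube $[0,1]^\kappa$. On $2^\omega$ we use the usual lexicographic order, and $d(x,y)=2^{-n}$ where $n$ is the first place at which $x$ and $y$ differ. Points are denoted by Greek letters and finite sets are listed in $<$-increasing order. The words \emph{above} and \emph{below} refer to $<$, and \emph{increasing} means strictly increasing with respect to $<$. For a triple $a$, let $m(a)$ be the reciprocal of the least distance between two of its points.

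Given an injection $\varphi:Y\to2^\omega$, say that a pair from $Y$ \emph{splits at} the longest common initial segment of its two images. A copy $Y\subseteq X$ is \emph{regular} if it has order type $\omega$ and there is such a $\varphi$ with the following properties.
\begin{enumerate}
\item[(R1)] $\varphi$ carries $\prec$ to the lexicographic order.
\item[(R2)] Distinct nodes at which pairs split have distinct lengths.
\item[(R3)] If two pairs split at the same node, their distances differ by a factor less than $2$. If one splits at a shorter node than the other, its distance is more than $3$ times as large.
\end{enumerate}
Subcopies of regular copies are regular.

\begin{Lemma}\label{lem:reg}
Every copy contains a regular copy.
\end{Lemma}

\begin{proof}
By \cite[Lemma 6]{RT2}, we may work inside a copy of order type $\omega$. At stage $n$ we have points $\alpha_0<\dots<\alpha_n$ with pairwise disjoint neighborhoods. We attend to one $\alpha_i$, arranging to do so infinitely often for each $i$.

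Shrink the neighborhood $O$ of $\alpha_i$ until its diameter is less than a tenth of every distance between points chosen so far. Take the first coordinate of the cube which is not constant on $O$, and choose $\alpha_{n+1}\in O$ above $\alpha_n$ which differs from $\alpha_i$ in that coordinate. Replace $O$ by neighborhoods of $\alpha_i$ and $\alpha_{n+1}$ which lie inside $O$, have diameter less than $d(\alpha_i,\alpha_{n+1})/10$, and are separated in that coordinate. One of them precedes the other in $\prec$. Put $\varphi(\alpha)(n)=1$ if and only if $\alpha$ lies in the $\prec$-larger one. Then $\{\alpha_n:n<\omega\}$ is as required.
\end{proof}

The \emph{type} of a $k$-element subset of a regular copy records $<$, $\prec$, and the comparisons between the lengths of the nodes at which its pairs split. There are $k!(k-1)!$ types, and all occur in every regular copy. To see this, split open sets one after another at longer and longer nodes, and then pick points from them in the required order. A coloring or a property of $k$-element sets is \emph{canonical} on $Y$ if it depends only on the type.

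By (R3), a single finite coloring of $[X]^k$ determines the type on all regular copies. It records $<$, $\prec$, and which inequalities $d(\alpha,\beta)>3d(\alpha',\beta')$ hold. This gives the lower bound $k!(k-1)!$. Combining it with an arbitrary coloring, we see that \emph{$X$ is $k$-Ramsey if and only if every finite coloring of $[X]^k$ is canonical on some regular copy}.

Subcopies $U,V$ of a regular copy are \emph{apart} if all pairs with one point in each split at the same node. Such pairs are called \emph{cross pairs}. Every subcopy contains two subcopies which are apart. If $U,V$ are apart, $b\subseteq U$ and $\gamma\in V$ is above $b$, then the type of $b\cup\{\gamma\}$ is determined by the type of $b$. The same holds for $\gamma$ below $b$. Hence, if a coloring of $j$-element sets is canonical when viewed as a coloring of $(j+1)$-element sets which ignores the last point, then it is canonical on a subcopy. So in a $k$-Ramsey space, any finitely many finite colorings of sets of size at most $k$ are canonical on a common regular copy. In particular, the space is $j$-Ramsey for $j\leq k$.

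The \emph{near pair} of a triple is the pair which splits at the longest node. The type of a triple is given by the two positions which form the near pair, their order under $\prec$, and the side on which the remaining point lies.

To \emph{shrink} a copy is to replace it by a subcopy. We use the next lemma freely.

\begin{Lemma}\label{lem:thin}
Let $Y$ be a copy of order type $\omega$.
\begin{enumerate}
\item[(a)] If $Y$ is covered by finitely many sets, then one of them contains a copy.
\item[(b)] Given finite sets $B(\alpha)$, we can shrink $Y$ so that $\beta\notin B(\alpha)$ for all $\alpha<\beta$.
\item[(c)] Every ordinal-valued function on $Y$ is constant or increasing on a subcopy.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), one of the sets is dense in a nonempty open set. For the rest, build a subcopy recursively, each new point being close to one of the earlier points. At each step the new point may be taken from any dense set, and this gives (b). For (c), suppose that $f$ is constant on no subcopy, and shrink $Y$ so as to minimize $\sup\{f(\alpha)+1:\alpha\in Y\}$. By (a), no set $\{\beta:f(\beta)\leq f(\alpha)\}$ contains a copy, so each of these sets has dense complement.
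\end{proof}

\section{Triples}

We begin with three consequences of being canonical. In them $Y$ is a regular copy. Call $g:[Y]^2\to\omega$ \emph{tame} if the property $g(\alpha,\beta)\leq m(\alpha,\beta,\gamma)$ of triples $\alpha<\beta<\gamma$ is canonical on $Y$.

\begin{Lemma}\label{lem:tame}
If $g$ is tame and $U,V$ are apart, then $V$ can be shrunk so that $g$ is bounded on the pairs $\alpha<\beta$ with $\alpha\in U$ and $\beta\in V$. Consequently, finitely many pairwise apart subcopies can be shrunk so that $g$ is bounded on all their cross pairs.
\end{Lemma}

\begin{proof}
Fix $\alpha\in U$ and $\beta\in V$ above it. Choose $\gamma\in V$ above $\beta$ and so close to it that $g(\alpha,\beta)\leq m(\alpha,\beta,\gamma)$. Take $V',V''\subseteq V$ apart, and ordered by $\prec$ as $\beta,\gamma$ are. Any $\alpha'<\beta'$ with $\alpha'\in U$ and $\beta'\in V'$ extends by a point $\gamma'\in V''$ to a triple of the same type as $\{\alpha,\beta,\gamma\}$. So $g(\alpha',\beta')\leq 1/d(\beta',\gamma')$, which is bounded by (R3).
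\end{proof}

\begin{Lemma}\label{lem:cont}
Let $y:Y\to2^\omega$. If the property $d(y(\alpha),y(\beta))<\diam\{\alpha,\beta,\gamma\}$ of triples $\alpha<\beta<\gamma$ is canonical, then $y$ is continuous.
\end{Lemma}

\begin{proof}
Consider a type in which the first two points form the near pair. Take $U,V$ apart in the corresponding order. Shrink $U$ so that $\diam y''U$ is less than the distance of every cross pair. There is a triple of the given type with its first two points in $U$ and its last point in $V$, and it has the property. So every triple whose first two points form the near pair has the property.

Given $\alpha$ and $\varepsilon>0$, choose a neighborhood $U$ of $\alpha$ and a subcopy $V$ apart from it with $\diam(U\cup V)<\varepsilon$. Then $d(y(\alpha),y(\beta))<\varepsilon$ for every $\beta\in U$ above $\alpha$. Only finitely many points lie below $\alpha$, so $y$ is continuous at $\alpha$.
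\end{proof}

\begin{Lemma}\label{lem:dich}
Let $f$ be an ordinal-valued function on $[Y]^2$ such that the property $f(\alpha,\beta)=f(\alpha,\gamma)$ is canonical. Then one of the following holds.
\begin{enumerate}
\item[(i)] For some $\alpha$, the function $f(\alpha,\cdot)$ is increasing on a subcopy which lies above $\alpha$ and is apart from a neighborhood of $\alpha$.
\item[(ii)] Whenever $U,V$ are apart and $\alpha\in U$, the function $f(\alpha,\cdot)$ is constant on the points of $V$ above $\alpha$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that (i) fails. Given $U,V$ apart and $\alpha\in U$, Lemma \ref{lem:thin}(c) gives a subcopy of $V$ on which $f(\alpha,\cdot)$ is constant. So the property holds for some triple, hence for every triple, of each type whose last two points form the near pair. This is (ii).
\end{proof}

Let $\kappa$ be regular and uncountable. A (neat) \emph{simplified $(\kappa,1)$-morass} \cite{Ve} consists of ordinals $\theta_\mu$ for $\mu\leq\kappa$ and sets $\F_{\mu\nu}$ of increasing maps $\theta_\mu\to\theta_\nu$ for $\mu<\nu\leq\kappa$, such that:
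\begin{enumerate}
\item[(M1)] $\theta_0=1$, $\theta_\kappa=\kappa^+$, and $0<\theta_\nu<\kappa$ and $|\F_{\mu\nu}|<\kappa$ for $\mu<\nu<\kappa$;
\item[(M2)] $\F_{\mu\nu}=\{f\circ f':f\in\F_{\xi\nu},\ f'\in\F_{\mu\xi}\}$ whenever $\mu<\xi<\nu$;
\item[(M3)] $\F_{\mu,\mu+1}=\{\mathrm{id},h_\mu\}$, where for some $\sigma_\mu<\theta_\mu$ the map $h_\mu$ is the identity below $\sigma_\mu$ and $h_\mu(\sigma_\mu)\geq\theta_\mu$;
\item[(M4)] if $\nu$ is a limit, any two maps in $\bigcup_{\mu<\nu}\F_{\mu\nu}$ factor, as in (M2), through a common member of some $\F_{\xi\nu}$;
\item[(M5)] for $\nu>0$, the ranges of the maps in $\bigcup_{\mu<\nu}\F_{\mu\nu}$ cover $\theta_\nu$.
\end{enumerate}
We use the following basic fact from \cite{Ve}.
\begin{enumerate}
\item[(M6)] If $f,f'\in\F_{\mu\nu}$ and $f(t)=f'(t')$, then $t=t'$ and $f\restriction t=f'\restriction t$.
\end{enumerate}

By (M2), (M5) and induction, the ranges of the maps in a single $\F_{\mu\nu}$ already cover $\theta_\nu$. So for $\alpha<\kappa^+$ and $\mu<\kappa$, there is a unique $\pi_\mu(\alpha)<\theta_\mu$ which some member of $\F_{\mu\kappa}$ sends to $\alpha$. Let $\pi_\kappa$ be the identity. Put $b_\alpha(\mu)=0$ if $\pi_\mu(\alpha)<\sigma_\mu$. Otherwise exactly one of $\mathrm{id}$ and $h_\mu$ sends $\pi_\mu(\alpha)$ to $\pi_{\mu+1}(\alpha)$, and we put $b_\alpha(\mu)=1$ or $b_\alpha(\mu)=2$ accordingly. Define
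\[
W(\alpha,\beta)=\bigl\{\mu<\kappa:\{b_\alpha(\mu),b_\beta(\mu)\}=\{1,2\}\bigr\},\qquad \rho(\alpha,\beta)=\max W(\alpha,\beta).
\]
Up to a shift by one, $\rho$ is the usual rank function of the morass (see \cite{Mo}). Functions like $b_\alpha$ also occur in Todorcevic's construction schemes.

\begin{Lemma}\label{lem:morass}
For $\alpha<\beta<\kappa^+$, the set $W(\alpha,\beta)$ is finite and nonempty. Moreover:
\begin{enumerate}
\item[(a)] $W(\alpha,\beta)\cap[\mu,\nu)=\emptyset$ if and only if some $f\in\F_{\mu\nu}$ sends $\pi_\mu(\alpha)$ to $\pi_\nu(\alpha)$ and $\pi_\mu(\beta)$ to $\pi_\nu(\beta)$.
\item[(b)] If $\mu=\rho(\alpha,\beta)$, then $b_\alpha(\mu)=1$ and $b_\beta(\mu)=2$. If $\mu>\rho(\alpha,\beta)$ and $b_\alpha(\mu)\neq0$, then $b_\beta(\mu)=b_\alpha(\mu)$.
\item[(c)] If $\gamma>\alpha$ and $\rho(\alpha,\beta)<\rho(\alpha,\gamma)$, then $\rho(\alpha,\gamma)\in W(\beta,\gamma)$.
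\item[(d)] For each $\mu<\kappa$, fewer than $\kappa$ ordinals $\xi<\beta$ satisfy $\rho(\xi,\beta)\leq\mu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Call $[\mu,\nu)$ \emph{free} if there is an $f$ as in (a). By (M2) and (M6), subintervals of free intervals are free, and so is the union of two adjacent free intervals. The interval $[\mu,\mu+1)$ is free exactly when $\mu\notin W(\alpha,\beta)$. By (M4) and (M5), every limit $\nu\leq\kappa$ is the right endpoint of a free interval. So $W(\alpha,\beta)$ has no limit points and is finite, and (a) follows by induction on $\nu$. The set is nonempty because $\theta_0=1$.

By (a), $\pi_\mu(\alpha)<\pi_\mu(\beta)$ for every $\mu>\rho(\alpha,\beta)$. This gives (b). For (c), let $\mu=\rho(\alpha,\gamma)$. Then $b_\beta(\mu)=b_\alpha(\mu)=1$ and $b_\gamma(\mu)=2$ by (b). Finally, by (a) and (M6), all the ordinals in (d) lie in the range of one member of $\F_{\mu+1,\kappa}$.
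\end{proof}

For the rest of this section, fix a simplified $(\omega_2,1)$-morass and a simplified $(\omega_1,1)$-morass. The symbols $\F,\pi,b,W,\rho$ refer to the first, so $W(\alpha,\beta)\subseteq\omega_2$ for $\alpha,\beta<\omega_3$. The symbols $W',\rho'$ refer to the second.

For $x<\omega_2$ and $\mu<\omega_1$, the set $F_\mu(x)=\{z<x:\rho'(z,x)\leq\mu\}$ is countable. Write it as the union of sets $F^0_\mu(x)\subseteq F^1_\mu(x)\subseteq\cdots$ with $|F^m_\mu(x)|\leq m$. For $z<x$, let $D(z,x)$ be the least $m\geq|W'(z,x)|$ such that $z\in F^m_{\rho'(z,x)}(x)$. Note that, given $x$ and $\mu$, at most $N$ ordinals $z<x$ satisfy both $\rho'(z,x)=\mu$ and $D(z,x)\leq N$.

The next lemma produces a countable list which contains a given point and does not move as another point converges to it.

\begin{Lemma}\label{lem:list}
Let $Y$ be a regular copy and let $u:Y\to\omega_2$ be increasing. Suppose that $g$ is tame and that $D(u(\alpha),u(\beta))\leq g(\alpha,\beta)$ for all $\alpha<\beta$. Then there are subcopies $U,V$ which are apart and have the following property. For every $\xi$ in one of them, there are $\alpha>\xi$ in the other and $\mu<\omega_1$ such that
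\begin{enumerate}
\item $u(\xi)\in F_\mu(u(\alpha))$, and
\item $\xi$ is a limit of points $\beta>\alpha$, from the subcopy containing $\xi$, which satisfy $\rho'(u(\alpha),u(\beta))=\mu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $r(\alpha,\beta)=\rho'(u(\alpha),u(\beta))$. Choose pairwise apart $Z,Z',R$ with $g$ bounded on their cross pairs, and fix a nonprincipal ultrafilter $\U$ on $R$. We first show the following.
\begin{enumerate}
\item[$(*)$] Suppose that $Z_1,Z_2,R$ are pairwise apart and $g\leq N$ on their cross pairs. Then for each $\beta\in Z_2$, all but at most $2N^2$ of the points $\alpha\in Z_1$ below $\beta$ satisfy $r(\alpha,\beta)=r(\alpha,\gamma)$ for $\U$-almost all $\gamma$.
\end{enumerate}
Fix $\gamma\in R$ above $\beta$. If $r(\alpha,\beta)\neq r(\alpha,\gamma)$, then by Lemma \ref{lem:morass}(c) the larger of the two belongs to $W'(u(\beta),u(\gamma))$, a set of size at most $N$. Each of $r(\cdot,\beta)$ and $r(\cdot,\gamma)$ is at most $N$-to-one on $Z_1$. So at most $2N^2$ points $\alpha$ fail for this $\gamma$, and $(*)$ follows.

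Apply $(*)$ to $Z$ and $Z'$. For all but finitely many $\alpha\in Z$, the function $r(\alpha,\cdot)$ is constant on a set in $\U$. Call its value $\mu(\alpha)$. The function $\mu$ is finite-to-one, so we may shrink $Z$ to make it everywhere defined and increasing. Choose $U,V\subseteq Z$ apart, and $N$ such that $g\leq N$ on the cross pairs of $U,V,R$.

Let $\xi\in V$, the other case being symmetric. Choose distinct $\beta_n\in V$ converging to $\xi$, and choose $2N^2+1$ points of $U$ above $\xi$. By $(*)$, one of these points $\alpha$ satisfies $r(\alpha,\beta_n)=\mu(\alpha)$ for infinitely many $n$. This gives (2) with $\mu=\mu(\alpha)$. For (1), pick $\gamma\in R$ above $\alpha$ with $r(\xi,\gamma)=\mu(\xi)$ and $r(\alpha,\gamma)=\mu(\alpha)$. By Lemma \ref{lem:morass}(c), $r(\xi,\alpha)\leq\max\{\mu(\xi),\mu(\alpha)\}=\mu(\alpha)$.
\end{proof}

We now use the first morass to move from $\omega_3$ to $\omega_2$.

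\begin{Lemma}\label{lem:EM}
Let $Y$ be a regular copy in a space whose well-ordering is identified with an ordinal at most $\omega_3$. Suppose that the property $\rho(\alpha,\beta)=\rho(\alpha,\gamma)$ is canonical on $Y$, and that $|W(\alpha,\beta)|\leq g(\alpha,\beta)$ for some tame $g$. Then there are a subcopy $Z$ and an increasing $u:Z\to\omega_2$ such that one of the following holds.
\begin{enumerate}
\item[(A)] $\rho(\alpha,\beta)=u(\alpha)$ for all $\alpha<\beta$ in $Z$.
\item[(B)] $u(\alpha),u(\beta)\in W(\alpha,\beta)$ for all $\alpha<\beta$ in $Z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:dich} to $\rho$.

Suppose first that (i) holds, as witnessed by $\alpha_0$ and $Z$. By Lemmas \ref{lem:tame} and \ref{lem:thin}, we may assume that for $\gamma\in Z$
\[
W(\alpha_0,\gamma)=\{w_1(\gamma)<\dots<w_p(\gamma)\},
\]
where $p$ is fixed and each $w_j$ is constant or increasing. The function $w_p=\rho(\alpha_0,\cdot)$ is increasing. Let $\mu^*$ be its supremum, let $j$ be least such that $\sup w_j=\mu^*$, and put $u=w_j$. Choose $\mu_0<\mu^*$ above all values of the $w_i$ with $i<j$. Shrink $Z$ so that for all $\beta<\gamma$ in $Z$,
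\[
\mu_0<u(\beta)\leq\rho(\alpha_0,\beta)<u(\gamma)\qquad\text{and}\qquad\pi_{\mu_0}(\beta)\leq\pi_{\mu_0}(\gamma).
\]
We verify (B). Fix $\beta<\gamma$ in $Z$. At $\mu=u(\gamma)$ we have $b_\beta(\mu)=b_{\alpha_0}(\mu)$ by Lemma \ref{lem:morass}(b). Hence $u(\gamma)\in W(\beta,\gamma)$.

Now let $\mu=u(\beta)$. Both $\pi_\mu(\alpha_0)$ and $\pi_\mu(\beta)$ are at least $\sigma_\mu$. Neither $W(\alpha_0,\beta)$ nor $W(\alpha_0,\gamma)$ meets $[\mu_0,\mu)$. Let $f,f'\in\F_{\mu_0\mu}$ be given by Lemma \ref{lem:morass}(a) for these two pairs. If $\pi_{\mu_0}(\gamma)\geq\pi_{\mu_0}(\alpha_0)$, then applying $f'$ gives $\pi_\mu(\gamma)\geq\pi_\mu(\alpha_0)$. Otherwise we use that $f$ and $f'$ agree below $\pi_{\mu_0}(\alpha_0)$, by (M6), to get $\pi_\mu(\gamma)\geq\pi_\mu(\beta)$. In both cases $b_\gamma(\mu)\neq0$. Since $\mu\notin W(\alpha_0,\gamma)$, we conclude that $b_\gamma(\mu)=b_{\alpha_0}(\mu)$. Hence $u(\beta)\in W(\beta,\gamma)$.

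Suppose next that (ii) holds. Fix $U,V$ apart. For $\alpha$ in one of them, let $u(\alpha)$ be the value of $\rho(\alpha,\cdot)$ on the points of the other which lie above $\alpha$. Shrink so that $u$ is constant or increasing on each.

The function $u$ cannot be constant on both. Suppose its values are $\mu$ on $U$ and $\mu'$ on $V$. Take $\alpha<\beta<\alpha'<\beta'$ alternately from $U$ and $V$. Then $b_\beta(\mu)=2$ and $b_{\alpha'}(\mu)=1$. So $\mu\in W(\beta,\alpha')$, and $\mu\neq\rho(\beta,\alpha')$ by Lemma \ref{lem:morass}(b). Hence $\mu<\mu'$. Symmetrically $\mu'<\mu$, which is absurd.

So we may assume that $u$ is increasing on $U$. We claim that (A) holds with $Z=U$. Otherwise, considering triples whose last point is in $V$, we see that $\rho(\alpha,\beta)\neq u(\alpha)$ for all $\alpha<\beta$ in $U$ which have a certain order under $\prec$. Take $U_0,U_1\subseteq U$ apart in that order. For $\alpha\in U_0$, let $u'(\alpha)\neq u(\alpha)$ be the value of $\rho(\alpha,\cdot)$ on the points of $U_1$ above $\alpha$. Shrink $V$ so that $|W(\beta,\gamma)|\leq N$ for $\beta<\gamma$ with $\beta\in U_1$ and $\gamma\in V$. By Lemma \ref{lem:morass}(c),
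\[
\max\{u(\alpha),u'(\alpha)\}\in W(\beta,\gamma)
\]
for all such $\beta,\gamma$ above $\alpha$. So this maximum takes at most $N$ values on $U_0$. As $u$ is one-to-one, there is $\mu$ with $u(\alpha)<u'(\alpha)=\mu$ for infinitely many $\alpha\in U_0$. As $u$ is increasing, all its values on $U$ are less than $\mu$. But $\mu\in W(\beta,\gamma)$ implies $\mu\leq\rho(\beta,\gamma)=u(\beta)$, a contradiction.
\end{proof}

\begin{Theorem}\label{thm:three}
Suppose that there are a simplified $(\omega_1,1)$-morass and a simplified $(\omega_2,1)$-morass. Then no $X\subseteq2^\omega$ with $|X|\leq\aleph_3$ is $3$-Ramsey.
\end{Theorem}

\begin{proof}
Suppose that $X$ is $3$-Ramsey, and identify it with an ordinal at most $\omega_3$. By Theorem \ref{thm:RT}, $|X|\geq\aleph_2$. So we may fix distinct points $y_x\in2^\omega$ for $x<\omega_2$.

For $m<\omega$ and $x<x'<\omega_2$, define $c_m(x,x')$ by recursion on $x$. If $F^m_{\rho'(x,x')}(x)$ is empty, let $c_m(x,x')=0$. Otherwise let $z$ be the member of this finite set for which $y_z$ is closest to $y_{x'}$, taking the least in case of a tie, and put
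\[
c_m(x,x')=c_m(z,x)+1.
\]
For $\alpha<\beta$ in $X$, let $g(\alpha,\beta)$ be the largest of $|W(\alpha,\beta)|$ and the numbers $D(z,z')$ for $z<z'$ in $W(\alpha,\beta)$. Let
\[
S_m(\alpha,\beta)=\bigcup\bigl\{F^m_{\rho'(z,z')}(z):z<z'\text{ in }W(\alpha,\beta)\bigr\}.
\]
This set has at most $m\,|W(\alpha,\beta)|^2$ elements.

Given a triple $a=\{\alpha<\beta<\gamma\}$, put $m=m(a)$, $x=\rho(\alpha,\gamma)$ and $x'=\rho(\beta,\gamma)$. Note that $m$ is a natural number. Color $a$ by the following finite amount of information:
\begin{enumerate}
\item whether $\rho(\alpha,\beta)=\rho(\alpha,\gamma)$;
\item whether $g(\alpha,\beta)\leq m$;
\item whether $x<x'$ and, if so, whether $D(x,x')\leq m$, whether $d(y_x,y_{x'})<\diam a$, and the residue of $c_m(x,x')$ modulo $3$;
\item whether $W(\alpha,\beta)\cap W(\alpha,\gamma)$ meets $S_m(\beta,\gamma)$.
\end{enumerate}
Take a regular copy on which this coloring is canonical. By (2), $g$ is tame there. So by (1), Lemma \ref{lem:EM} provides $Z$ and $u$. We derive a contradiction from each of its alternatives.

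\medskip\noindent\emph{Case} (A). For triples from $Z$ we have $x=u(\alpha)$ and $x'=u(\beta)$. By (3), the function $D(u(\alpha),u(\beta))$ is tame on $Z$. By (3) and Lemma \ref{lem:cont}, the map $\alpha\mapsto y_{u(\alpha)}$ is continuous on $Z$. Write $C_m(\alpha,\beta)$ for the residue of $c_m(u(\alpha),u(\beta))$ modulo $3$.

Every point of $Z$ is a limit of $Z$ from at least one side. So there is a subcopy $Z'$ all of whose points are limits of $Z$ from the same side, say from the right. For $\alpha\in Z'$, the set
\[
L(\alpha)=\{1/d(\alpha,\gamma):\gamma\in Z,\ \alpha\prec\gamma\}
\]
is infinite. Each $m\in L(\alpha)$ is witnessed by infinitely many $\gamma$. Since $d$ is an ultrametric, $m$ also belongs to $L(\beta)$ for all $\beta$ close enough to $\alpha$.

Apply Lemma \ref{lem:list} to $Z'$, obtaining $U$ and $V$. Since (3) is canonical, there are $m_0$ and residues $i,j$ such that for all $m\geq m_0$ and all $\alpha<\beta$:
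\begin{align*}
&\text{if }\alpha\in U,\ \beta\in V\text{ and }m\in L(\alpha),\text{ then }C_m(\alpha,\beta)=i;\\
&\text{if }\alpha\in V,\ \beta\in U\text{ and }m\in L(\beta),\text{ then }C_m(\alpha,\beta)=j.
\end{align*}
Indeed, in each line, adding a witness $\gamma>\beta$ gives a triple $a$ of one fixed type with $m(a)=m$.

Let $\xi<\alpha$ and $\mu$ be as in Lemma \ref{lem:list}, and let $m\geq m_0$ be so large that $u(\xi)\in F^m_\mu(u(\alpha))$. Let $\beta$ be as in clause (2) of that lemma. If $\beta$ is close enough to $\xi$, then by continuity $u(\xi)$ is the member $z$ of $F^m_\mu(u(\alpha))$ for which $y_z$ is closest to $y_{u(\beta)}$. Hence
\[
C_m(\alpha,\beta)\equiv C_m(\xi,\alpha)+1\pmod 3.
\]
First take $\xi\in V$, so that $\alpha\in U$ and $\beta\in V$, and choose $m\in L(\alpha)$. This gives $i\equiv j+1$. Next take $\xi\in U$, so that $\alpha\in V$ and $\beta\in U$. Choose $m\in L(\xi)$, and then choose $\beta$ so close to $\xi$ that also $m\in L(\beta)$. This gives $j\equiv i+1$. So $2\equiv0\pmod3$, a contradiction.

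\medskip\noindent\emph{Case} (B). Now $D(u(\alpha),u(\beta))\leq g(\alpha,\beta)$ on $Z$, so Lemma \ref{lem:list} provides $U$ and $V$. Fix $\alpha\in U$. There are $\beta\in V$ above $\alpha$ and $\mu$ such that $u(\alpha)\in F_\mu(u(\beta))$, and $\rho'(u(\beta),u(\gamma))=\mu$ for points $\gamma\in U$ above $\beta$ and arbitrarily close to $\alpha$. For such a $\gamma$ close enough to $\alpha$, and $m=m(\alpha,\beta,\gamma)$, we have
\[
u(\alpha)\in W(\alpha,\beta)\cap W(\alpha,\gamma)\cap S_m(\beta,\gamma).
\]
So the answer to (4) is positive for all triples of this type. We shall find one for which it is negative.

Shrink $U$ and $V$ so that $g\leq N$ on their cross pairs, and fix a nonprincipal ultrafilter $\U$ on $V$. For $\alpha\in U$, let $K(\alpha)$ be the set of ordinals which belong to $W(\alpha,\beta)$ for $\U$-almost all $\beta$. Then $|K(\alpha)|\leq N$. Shrink $U$ so that $|K(\alpha)|$ is constant and each entry of the increasing enumeration of $K(\alpha)$ is constant or increasing. Let $K$ be the set of constant entries. An ordinal outside $K$ lies in at most $N$ of the sets $K(\alpha)$. If $\mu\in K$, then $b_\alpha(\mu)$ is the same for all $\alpha\in U$. So $K$ is disjoint from $W(\alpha,\gamma)$ for $\alpha,\gamma\in U$.

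Choose $U_0,U_1\subseteq U$ apart, and ordered by $\prec$ as $\alpha,\gamma$ were above. Shrink them so that $g\leq N'$ and $1/d\leq m$ on their cross pairs, for some integers $N'$ and $m$. Pick distinct points $\alpha_1,\dots,\alpha_p\in U_0$, where $p>mN^3$.

Next pick $\beta_1,\dots,\beta_q\in V$ above them, where $q>pN'$, so that
\[
W(\alpha_i,\beta_j)\cap W(\alpha_i,\beta_{j'})\subseteq K(\alpha_i)\quad\text{for all }i\text{ and all }j\neq j'.
\]
This can be done one $\beta_j$ at a time, since $\U$-almost every choice works. Pick $\gamma\in U_1$ above all these points. For each $i$, an element of $W(\alpha_i,\gamma)\setminus K(\alpha_i)$ lies in $W(\alpha_i,\beta_j)$ for at most one $j$. Since $q>pN'$, some $\beta=\beta_j$ satisfies
\[
W(\alpha_i,\beta)\cap W(\alpha_i,\gamma)\subseteq K(\alpha_i)\setminus K\quad\text{for all }i.
\]
The set $S_m(\beta,\gamma)$ has at most $mN^2$ elements, so it meets $K(\alpha_i)\setminus K$ for at most $mN^3$ values of $i$. For any other $i$, the triple $\{\alpha_i,\beta,\gamma\}$ has the required type and the answer to (4) is negative. This contradiction completes the proof.
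\end{proof}

\section{The main result}

The stepping-up lemma needs no hypothesis beyond ZFC.

\begin{Lemma}\label{lem:step}
Let $k\geq4$ and $n<\omega$. If no subset of $2^\omega$ of size at most $\aleph_n$ is $(k-1)$-Ramsey, then no subset of $2^\omega$ of size at most $\aleph_{n+1}$ is $k$-Ramsey.
\end{Lemma}

\begin{proof}
Let $X$ be a counterexample. It is $(k-1)$-Ramsey, so $|X|=\aleph_{n+1}$, and we identify $X$ with $\omega_{n+1}$. Fix $X'\subseteq2^\omega$ of size $\aleph_n$, and a finite coloring $c'$ of $[X']^{k-1}$ which takes more than $(k-1)!(k-2)!$ values on every copy. Fix injections $e_\gamma:\gamma\to X'$ for $\gamma\in X$.

Suppose that $b\in[X]^{k-1}$ and that $y$ maps $b$ into $X'$. Let $c(b,y)$ record $c'(y''b)$, when $y$ is one-to-one on $b$. Let it also record whether $d(y(\alpha),y(\beta))<\diam\{\alpha,\beta,\gamma\}$, where $\alpha,\beta,\gamma$ are the first three points of $b$. Color $a\in[X]^k$ by the two values
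\[
c\bigl(a\setminus\{\max a\},\,e_{\max a}\bigr)\qquad\text{and}\qquad c\bigl(a\setminus\{\min a\},\,\gamma\mapsto e_\gamma(\min a)\bigr).
\]
Take a regular copy on which this coloring and the property $e_\beta(\alpha)=e_\gamma(\alpha)$ are canonical. Apply Lemma \ref{lem:dich} to $f(\alpha,\gamma)=e_\gamma(\alpha)$, regarding $X'$ as well-ordered.

If (i) holds, as witnessed by $\alpha$ and $Z$, put $y(\gamma)=e_\gamma(\alpha)$ for $\gamma\in Z$. If (ii) holds, take $Z,V$ apart, and for $\alpha\in Z$ put $y(\alpha)=e_\gamma(\alpha)$, where $\gamma$ is any point of $V$ above $\alpha$. In both cases $y$ is one-to-one on $Z$, and $b\mapsto c(b,y)$ is canonical on $Z$. After shrinking $Z$, Lemma \ref{lem:cont} shows that $y$ is continuous. So $y''Z$ is a copy on which $c'$ takes at most $(k-1)!(k-2)!$ values, a contradiction.
\end{proof}

For nonseparable spaces we use the following covering property.
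\begin{enumerate}
\item[(C)] For every singular $\kappa$ of cofinality $\omega$, there is a family of $\kappa^+$ subsets of $\kappa$, each of size less than $\kappa$, such that every countable subset of $\kappa$ is contained in one of them.
\end{enumerate}

\begin{Lemma}\label{lem:sep}
Assume {\rm(C)}. For every metric space $X$, there are a partition of $X$ into separable pieces and a function $g:[X]^2\to\omega$ such that every regular copy on which $g$ is tame has a subcopy inside one piece.
\end{Lemma}

\begin{proof}
Let $\B=\bigcup_n\B_n$ be a base in which each $\B_n$ is a discrete family. Let $\B(\alpha)$ be the countable set of members of $\B$ which contain $\alpha$. For each uncountable $\A\subseteq\B$, fix subsets $\A_{\delta,m}$ of smaller cardinality, indexed by ordinals $\delta$ and $m<\omega$, such that:
\begin{itemize}
\item $\A_{\delta,m}\subseteq\A_{\delta,m+1}$;
\item if $\delta<\delta'$, then $\A_{\delta,m}\subseteq\A_{\delta',m}$ for all large $m$;
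\item every countable subset of $\A$ is contained in some $\A_{\delta,m}$.
\end{itemize}
If $\kappa=|\A|$ has uncountable cofinality, use the initial segments of an enumeration of $\A$. Otherwise, let infinite cardinals $\kappa_m$ increase to $\kappa$, and let $\{C_\delta:\delta<\kappa^+\}$ be subsets of $\A$ given by (C). Write each $\delta<\kappa^+$ as the union of a chain $I_{\delta,0}\subseteq I_{\delta,1}\subseteq\cdots$ with $|I_{\delta,m}|\leq\kappa_m$. Recursively, let $\A_{\delta,m}$ be the union of the $\A_{\varepsilon,m}$ for $\varepsilon\in I_{\delta,m}$, together with $C_\delta$ if $|C_\delta|\leq\kappa_m$.

For $\alpha\in X$, put $\A^0(\alpha)=\B$. If $\A=\A^i(\alpha)$ is uncountable, let $(\delta^i(\alpha),m^i(\alpha))$ be the lexicographically least pair $(\delta,m)$ with $\B(\alpha)\subseteq\A_{\delta,m}$, and put $\A^{i+1}(\alpha)=\A_{\delta,m}$. Cardinalities decrease, so a countable set is reached at some stage $\ell(\alpha)$. Put two points in the same piece if they reach the same countable set. Each piece has a countable base.

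Suppose that $\alpha<\beta$, that $\A^i(\alpha)=\A^i(\beta)=\A$ is uncountable, and that $\delta=\delta^i(\alpha)$ is less than $\delta'=\delta^i(\beta)$. Let $p=p^i(\alpha,\beta)$ be the least $p\geq m^i(\alpha)$ such that $\A_{\delta,m}\subseteq\A_{\delta',m}$ for all $m\geq p$. By the minimality of $\delta'$, there is a least $n=n^i(\alpha,\beta)$ such that $\B(\beta)\cap\B_n\not\subseteq\A_{\delta,p}$. For any $\alpha<\beta$, let $g(\alpha,\beta)$ be the largest of $\ell(\beta)$, the numbers $m^i(\beta)$, and those $n^i(\alpha,\beta)$ which are defined.

Suppose that $g$ is tame on $Y$. By Lemma \ref{lem:tame}, we can shrink $Y$ so that $\ell$ and all $m^i$ are constant. It suffices to show that if $\A^i$ has a constant uncountable value $\A$ on $Y$, then $\delta^i$ is constant on a subcopy.

If not, we may assume that $\delta^i$ is increasing. Drop the superscript $i$. Take $U,V$ apart with $g\leq N$ on their cross pairs. Shrink them so that for each $n\leq N$, the set $\B(\alpha)\cap\B_n$ is constant on $U$ and constant on $V$. Let $\alpha<\beta<\gamma$ be taken alternately from the two sets, and put $n=n(\beta,\gamma)\leq N$. Then
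\[
\B(\gamma)\cap\B_n=\B(\alpha)\cap\B_n\subseteq\A_{\delta(\alpha),p(\alpha,\beta)}\subseteq\A_{\delta(\beta),p(\alpha,\beta)}.
\]
But $\B(\gamma)\cap\B_n$ is not contained in $\A_{\delta(\beta),p(\beta,\gamma)}$. Hence $p(\beta,\gamma)<p(\alpha,\beta)$. An infinite alternating sequence now gives an infinite descending sequence of natural numbers.
\end{proof}

\begin{Theorem}\label{thm:main}
Suppose that there are a simplified $(\omega_1,1)$-morass and a simplified $(\omega_2,1)$-morass, and let $k\geq3$. Then every separable $k$-Ramsey metrizable space has cardinality at least $\aleph_{k+1}$. If {\rm(C)} also holds, then every $k$-Ramsey metrizable space has a separable subspace of cardinality $\aleph_{k+1}$.
\end{Theorem}

\begin{proof}
Fix $X'\subseteq2^\omega$ of size $\min\{\aleph_k,2^{\aleph_0}\}$. By Theorem \ref{thm:three} and Lemma \ref{lem:step}, there is a finite coloring $c'$ of $[X']^k$ which takes more than $k!(k-1)!$ values on every copy.

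Suppose that $X$ is $k$-Ramsey and that all its separable subspaces have size at most $\aleph_k$. Take the partition and the function $g$ of Lemma \ref{lem:sep}. If $X$ is separable, use one piece and $g=0$, so that (C) is not needed. Choose $y:X\to X'$ which is one-to-one on each piece.

There is a regular copy on which $g$ is tame, the property in Lemma \ref{lem:cont} is canonical, and the coloring $a\mapsto c'(y''a)$ is canonical. Here $a$ gets an arbitrary color when $y$ is not one-to-one on it. This copy has a subcopy $Z$ inside one piece. Then $y$ is one-to-one and continuous on $Z$. So $y''Z$ is a copy on which $c'$ takes at most $k!(k-1)!$ values, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro1}]
Let $\kappa$ be $\omega_1$ or $\omega_2$. Since $\kappa^+$ is a successor cardinal in $L$, there is $A\subseteq\kappa$ such that $L[A]$ computes $\kappa^+$ correctly. Jensen's construction gives a $(\kappa,1)$-morass in $L[A]$ (see \cite{De}, \cite{St}), and hence a neat simplified one \cite{Ve}. It remains one in $V$.

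The hypothesis also implies that $0^\#$ does not exist. By Jensen's covering lemma \cite{De}, the constructible subsets of size at most $\aleph_1$ of each singular cardinal witness (C). Now apply Theorem \ref{thm:main}.
\end{proof}

\section{The converse in the Cohen model}

We need a version of the Erd\H{o}s--Rado theorem which also controls equalities between countably many functions. It is closely related to the higher-dimensional $\Delta$-system lemma of \cite{LH}. For a $k$-element set $a$ of ordinals and $I\subseteq k$, let $a[I]$ consist of the elements of $a$ in the positions from $I$.

\begin{Lemma}\label{lem:canon}
Assume {\rm GCH} and let $k\geq1$. Let $f_n$, for $n<\omega$, be functions on $[\omega_{k+1}]^k$, and let $g:[\omega_{k+1}]^k\to\omega_1$. Then there are a set $H$ of order type $\omega$, sets $I_n\subseteq k$, and an equivalence relation $\sim$ on $\omega$, such that $g$ is constant on $[H]^k$ and for all $a,b\in[H]^k$,
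\[
f_n(a)=f_m(b)\quad\text{if and only if}\quad n\sim m\text{ and }a[I_n]=b[I_m].
\]
\end{Lemma}

\begin{proof}
It suffices to find $H$ on which $g$ is constant and the truth of $f_n(a)=f_m(b)$ depends only on $n$, $m$ and the order pattern of $(a,b)$. The rest is the argument of the canonical Ramsey theorem \cite{ER}. Since only patterns matter, we may pretend that $H$ is densely ordered. Let $I_n$ consist of the positions at which moving one point changes $f_n$. Then $f_n(a)$ depends only on $a[I_n]$. Suppose that $f_n(a)=f_m(b)$, and move the inessential points of $a$ and $b$ into general position. A point in only one of $a[I_n]$ and $b[I_m]$ could then be moved without changing the pattern, which is impossible. So $a[I_n]=b[I_m]$. An equality for one value of this set implies the equality for all values, and this defines $\sim$.

We find $H$ by induction on $k$. For $k=1$, use CH and the $\Delta$-system lemma for $\aleph_2$ countable sets.

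Let $k>1$. Take an elementary submodel $M$ of a large $H(\theta)$ which contains the given functions, has size $\aleph_k$, is closed under $\aleph_{k-1}$-sequences, and satisfies $M\cap\omega_{k+1}=\delta\in\omega_{k+1}$. Recursively choose $A\subseteq\delta$ of order type $\omega_k$ such that for all $\alpha\in A$ and $a,b\in[A\cap\alpha]^{k-1}$:
\begin{itemize}
\item $g(a,\alpha)=g(a,\delta)$;
\item $f_n(a,\alpha)=f_m(b,\alpha)$ if and only if $f_n(a,\delta)=f_m(b,\delta)$;
\item if $f_n(a,\delta)\in M$, then $f_n(a,\alpha)=f_n(a,\delta)$; otherwise $f_n(a,\alpha)$ is not a value of any $f_m$ on $[A\cap\alpha]^k$.
\end{itemize}
At each step these requirements form an element of $M$ and are satisfied by $\delta$, so they are satisfied by some $\alpha<\delta$ above the earlier choices.

We assign a code to each $v\in M$. If $v=f_n(a,\alpha)$ for some $a,\alpha$ as above with $f_n(a,\delta)\notin M$, its code is $(\alpha,f_n(a,\delta))$. Otherwise its code is $(-1,v)$. The requirements make this well defined and one-to-one. The code of $f_n(a,\alpha)$ is $(\alpha,f_n(a,\delta))$ when $f_n(a,\delta)\notin M$, and it is the code of $f_n(a,\delta)$ when $f_n(a,\delta)\in M$.

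Apply the induction hypothesis on $A$ to the following functions of $a\in[A]^{k-1}$: $\max a$, the values $f_n(a,\delta)$, and the two components of the code of $f_n(a,\delta)$ where it is defined. Use the coloring which records $g(a,\delta)$ and $\{n:f_n(a,\delta)\in M\}$. On the resulting $H$, each component of the code of $f_n$ is a fixed one of these functions, evaluated at the first $k-1$ or the last $k-1$ points. So $H$ is as required.
\end{proof}

\begin{Theorem}\label{thm:cohen}
Let $k\geq2$. In any extension of a model of {\rm GCH} by Cohen reals, every separable metrizable space of cardinality at least $\aleph_{k+1}$ is $k$-Ramsey.
\end{Theorem}

\begin{proof}
Suppose that some condition forces that $\dot p_\alpha$, for $\alpha<\omega_{k+1}$, are distinct points of the Hilbert cube, and that $\dot c:[\omega_{k+1}]^k\to l$. The conditions below it again form a Cohen forcing. So we may assume that it is trivial, and it is enough to find some condition which forces a copy with at most $k!(k-1)!$ colors.

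For each $a\in[\omega_{k+1}]^k$, list coordinates $f_n(a)$ of the forcing so that $\dot c(a)$ is a Borel function of the generic bits at these coordinates. Arrange that $f_{2n}(a)$ depends only on $\min a$, and that $\dot p_{\min a}$ is a Borel function of the bits at the coordinates $f_{2n}(a)$. Let $g(a)$ code these two Borel functions, and apply Lemma \ref{lem:canon}.

The coordinate $f_n(a)$ can now be labelled by $a[I_n]$ and the class of $n$. After adding dummy coordinates, the relevant part of the generic filter becomes a Cohen generic sequence $z=\langle z_s:s\in[H]^{\leq k}\rangle$ of elements of $2^\omega$. There are Borel functions $C$ and $P$ such that
\[
c(a)=C(\langle z_{a[I]}:I\subseteq k\rangle)\qquad\text{and}\qquad p_\alpha=P(z_\emptyset,z_{\{\alpha\}})
\]
for $a\in[H]^k$ and $\alpha\in H$. The existence of a suitable copy among the $p_\alpha$ with $\alpha\in H$ is a $\Sigma^1_1$ property of $z$. Let $N$ be a countable elementary submodel of a large $H(\theta)$ containing these objects. By absoluteness and elementarity, it suffices to find one $z$ with this property which is generic over $N$.

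Take a perfect set $T\subseteq2^\omega$ any finitely many members of which are mutually Cohen generic over $N$. Let $\iota$ be a Borel injection of the set of finite sequences of elements of $2^\omega$ into $T$. For distinct $t_0,\dots,t_{k-1}\in2^\omega$, put
\[
C^*(t_0,\dots,t_{k-1})=C\bigl(\langle\iota(\langle t_i:i\in I\rangle):I\subseteq k\rangle\bigr),\qquad P^*(t)=P(\iota(\emptyset),\iota(\langle t\rangle)).
\]
The Borel map $P^*$ is one-to-one, because the $\dot p_\alpha$ are forced to be distinct. It is continuous on some perfect set.

Blass's theorem \cite{Bl} says that every finite Borel coloring of the $k$-element subsets of a perfect set takes at most $(k-1)!$ values on some perfect subset. Apply it to the coloring which lists the values of $C^*$ on the $k!$ enumerations of a set. We obtain a perfect set on which $P^*$ is continuous and $C^*$ takes at most $k!(k-1)!$ values. Let $\langle t_n:n<\omega\rangle$ be a one-to-one sequence which is dense in this set.

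It remains to find $\alpha_0<\alpha_1<\cdots$ in $H$, and $z$ generic over $N$, such that
\[
z_{\{\alpha_i:i\in I\}}=\iota(\langle t_i:i\in I\rangle)\quad\text{for all }I\in[\omega]^{\leq k}.
\]
At stage $n$ we have fixed the reals $z_s$ for $s\subseteq\{\alpha_i:i<n\}$, and a finite condition on the other coordinates. The fixed reals are mutually generic over $N$. So the finite condition can be extended in such a way that, together with initial segments of these reals, it meets the $n$th dense set in $N$. Choose $\alpha_n\in H$ above the earlier $\alpha_i$ and above every ordinal occurring in the support of the extended condition. Then fix the new reals as prescribed. In the end, the points $p_{\alpha_n}=P^*(t_n)$ form the required copy.
\end{proof}

A Cohen extension of $L$ has the same cardinals as $L$. So Theorem \ref{thm:intro2} follows from Theorems \ref{thm:intro1} and \ref{thm:cohen}. For the real line we obtain the following.

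\begin{Cor}
Let $k\geq3$. If $\RR\rightarrow(\QQ)^k_{l,k!(k-1)!}$ for all $l<\omega$, then either $2^{\aleph_0}\geq\aleph_{k+1}$ or one of $\omega_2$ and $\omega_3$ is inaccessible in $L$. If {\rm ZFC} is consistent, then it is consistent that this relation holds for all $l<\omega$ and $2^{\aleph_0}=\aleph_{k+1}$.
\end{Cor}

\begin{Cor}
After $\aleph_n$ Cohen reals are added to $L$, where $3\leq n<\omega$, the real line is $(n-1)$-Ramsey but no metrizable space is $n$-Ramsey.
\end{Cor}

\begin{thebibliography}{99}

\bibitem{Ba} J.~E. Baumgartner, \emph{Partition relations for countable topological spaces}, J. Combin. Theory Ser. A \textbf{43} (1986), 178--195.

\bibitem{Bl} A. Blass, \emph{A partition theorem for perfect sets}, Proc. Amer. Math. Soc. \textbf{82} (1981), 271--277.

\bibitem{De} K.~J. Devlin, \emph{Constructibility}, Springer, 1984.

\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{A combinatorial theorem}, J. London Math. Soc. \textbf{25} (1950), 249--255.

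\bibitem{In} T. Inamdar, \emph{A Ramsey theorem for the reals}, arXiv:2405.18431.

\bibitem{LH} C. Lambie-Hanson, \emph{Higher-dimensional Delta-systems}, Order \textbf{40} (2023).

\bibitem{LZ} C. Lambie-Hanson and A. Zucker, \emph{Polish space partition principles and the Halpern--L\"auchli theorem}, arXiv:2209.04859.

\bibitem{Mo} C. Morgan, \emph{Morasses, square and forcing axioms}, Ann. Pure Appl. Logic \textbf{80} (1996), 139--163.

\bibitem{RT1} D. Raghavan and S. Todorcevic, \emph{Proof of a conjecture of Galvin}, Forum Math. Pi \textbf{8} (2020), e15.

\bibitem{RT2} D. Raghavan and S. Todorcevic, \emph{Galvin's problem in higher dimensions}, Proc. Amer. Math. Soc. \textbf{151} (2023), 3103--3110; arXiv:2204.01799.

\bibitem{Sh1} S. Shelah, \emph{Strong partition relations below the power set: consistency; was Sierpi\'nski right? II}, Sets, Graphs and Numbers (Budapest, 1991), Colloq. Math. Soc. J\'anos Bolyai \textbf{60}; arXiv:math/9201244.

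\bibitem{Sh2} S. Shelah, \emph{Consistency of square bracket partition relation}, arXiv:2601.02923.

\bibitem{Si} W. Sierpi\'nski, \emph{Sur un probl\`eme de la th\'eorie des relations}, Ann. Scuola Norm. Sup. Pisa (2) \textbf{2} (1933), 285--287.

\bibitem{St} L.~J. Stanley, \emph{A short course on gap-one morasses with a review of the fine structure of $L$}, Surveys in Set Theory, London Math. Soc. Lecture Note Ser. \textbf{87}, Cambridge University Press, 1983.

\bibitem{TZ} S. Todorcevic and J. Zhang, \emph{Stepping up to higher dimensions}, arXiv:2611.35292.

\bibitem{Ve} D. Velleman, \emph{Simplified morasses}, J. Symbolic Logic \textbf{49} (1984), 257--271.

\end{thebibliography}
\end{document}
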